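\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Isoparametric hypersurfaces in Finsler spheres of constant flag curvature: the failure of the Cartan--M\"unzner laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The principal curvatures of an isoparametric hypersurface in a round sphere, or in a Randers sphere of constant flag curvature, obey the laws of Cartan and M\"unzner. We show that these laws fail in general Finsler spheres of flag curvature $1$. Locally no restriction remains: every list of $n-1$ real numbers is the list of principal curvatures of a locally isoparametric hypersurface, for some smooth Finsler metric of flag curvature $1$ on the whole of $S^n$. For closed hypersurfaces whose isoparametric function $f$ has $-f$ transnormal, the principal curvatures $\cot\theta_i$ satisfy $\theta_{i+2}-\theta_i=2\pi/g$. For even $g$, this is the only relation near the round values. In particular, every round isoparametric family with $g=2$, $4$ or $6$, including all those of OT-FKM type, is isoparametric for metrics of flag curvature $1$ in which Cartan's formula is false and the focal submanifolds are not minimal.
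\end{abstract}

\section{Introduction}

The classification of isoparametric hypersurfaces in the unit sphere, completed in \cite{Chi}, rests on the work of E. Cartan and H. F. M\"unzner \cite{Ca,Mu}. Let the distinct principal curvatures be $\kappa_i=\cot\theta_i$, with $0<\theta_1<\cdots<\theta_g<\pi$ and multiplicities $m_i$. Then {\it Cartan's formula}
\begin{equation}\label{cartan}
\sum_{j\neq i}m_j\,\frac{1+\kappa_i\kappa_j}{\kappa_i-\kappa_j}=0
\end{equation}
holds for each $i$, and
\begin{equation}\label{munzner}
\theta_{i+1}-\theta_i=\frac{\pi}{g},\qquad m_{i+2}=m_i,\qquad g\in\{1,2,3,4,6\}.
\end{equation}
These laws apply to arbitrarily small pieces of hypersurface, because every such piece extends to a closed isoparametric hypersurface.

Isoparametric hypersurfaces were introduced into Finsler geometry by Q. He, S. Yin and Y. Shen \cite{HYS}. Their classification in Finsler spheres of constant flag curvature was taken up by M. Xu \cite{Xu}. For Randers metrics, he studied the {\it special} ones, whose isoparametric function $f$ has $-f$ transnormal, and showed that they come from the round sphere by navigation. Q. He, P. Dong and S. Yin \cite{HDY} then settled the Randers case: the isoparametric hypersurfaces and their principal curvatures are those of the round sphere.

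For general Finsler space forms, Q. He, Y. Chen, S. Yin and T. Ren \cite{HCYR} identified a Cartan formula as the first step towards a classification. They proved (\ref{cartan}), the first two laws in (\ref{munzner}), and the minimality of the focal submanifolds, assuming that a quantity called the (first) reversible torsion vanishes.

Here we ask how much of this is forced by constant flag curvature alone. We call a hypersurface {\it locally isoparametric} if near each of its points it is a regular level set of a locally defined isoparametric function.

\begin{theorem}\label{main}
Let $n\geq 2$.
\begin{description}
\item{\rm (1)} For any real numbers $\kappa_1,\ldots,\kappa_{n-1}$, there are a smooth Finsler metric of flag curvature $1$ on $S^n$ and an embedded locally isoparametric hypersurface whose principal curvatures are $\kappa_1,\ldots,\kappa_{n-1}$.
\item{\rm (2)} Let $M$ be a closed connected isoparametric hypersurface of the round $S^n$, with distinct principal curvatures $\cot\theta_1^0,\ldots,\cot\theta_g^0$ and $g$ even. Let $\theta_1<\cdots<\theta_g$ be sufficiently close to $\theta^0_1<\cdots<\theta_g^0$. Then the $\cot\theta_i$ are the distinct principal curvatures of a special isoparametric hypersurface in some Finsler sphere of flag curvature $1$ if and only if
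\begin{equation}\label{law}
\theta_{i+2}-\theta_i=\frac{2\pi}{g}\qquad\mbox{for }1\leq i\leq g-2.
\end{equation}
When (\ref{law}) holds, the hypersurface can be chosen among the round parallels of $M$, with the same multiplicities.
\end{description}
\end{theorem}

Theorem \ref{main} combines Theorem \ref{thm-local}, Proposition \ref{prop-law} and Theorem \ref{thm-closed}, which contain some further information.

Theorem \ref{thm-local} completely determines the principal curvatures and multiplicities that occur locally. Every $g$ is possible, and the ambient metric can be arbitrarily $C^1$-close to the round one. A related gap between the local and global theories in Minkowski spaces, based on an example of B. Palmer, was pointed out in \cite{GM}. There any norm has constant flag curvature. On $S^n$ with $n\geq3$, the metric has to solve an overdetermined system globally.

Theorem \ref{thm-closed} shows that closedness does not restore (\ref{cartan}), the equal spacing, or the minimality of the focal submanifolds, and that neither does homogeneity. So the torsion hypothesis cannot be dropped from these three conclusions of \cite{HCYR}. We also obtain homogeneous hypersurfaces with $g=3$ and $6$ in non-Riemannian spheres of flag curvature $1$, which is impossible for Randers metrics \cite{Xu}.

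We do not classify all closed isoparametric hypersurfaces. In particular, we do not know whether (\ref{law}) holds for closed hypersurfaces which are not special, nor how far from $\pi/g$ the difference $\theta_2-\theta_1$ can be.

Our tool is a construction of metrics from holomorphic disks, and its ingredients have a history. R. Bryant \cite{Br} obtained projectively flat metrics of flag curvature $1$ from complex hypersurfaces of $\C P^n$, the global ones coming from quadrics. Deforming $\R P^n\subset\C P^n$ together with the disks it bounds is the method of C. LeBrun and L. Mason \cite{LM,Le}. For its relation to Finsler geometry, see \cite{Me} and, when $n=2$, \cite{LaM}. We find the disks from an equation of Bishop type \cite{Bi}, and their momenta from dual disks in the manner of L. Lempert \cite{Lem}. We prove everything we need about this construction.

Sections 2 and 3 collect the background on Finsler metrics and isoparametric hypersurfaces. Section 4 constructs the ambient metrics. Section 5 treats the local problem, and Section 6 treats the special isoparametric hypersurfaces.

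\section{Preliminaries}

The facts in this section are standard; see \cite{BCS} and \cite[Section 2]{Br}.

\subsection{Finsler metric and geodesic flow}

All Finsler metrics $F$ are smooth and strongly convex away from the zero section. They need not be reversible. We write $g_y$ for the fundamental tensor at $y\neq0$, $F^*$ for the dual metric, and $h$ for the round metric on $S^n$.

Let $F^*$ be a positive smooth function on $T^*S^n\backslash0$ which is positively homogeneous of degree one. The Liouville form restricts to a contact form on $\{F^*=1\}$. Its Reeb field is the Hamiltonian field of $F^*$, so at a covector $\eta$ it projects to $\partial F^*/\partial\eta$. The function $F^*$ is dual to a Finsler metric $F$ exactly when its fiberwise Hessian is positive definite on the vertical vectors tangent to $\{F^*=1\}$. In that case the Reeb orbits are the curves $g_{\dot\gamma}(\dot\gamma,\cdot)$, where $\gamma$ runs over the unit speed geodesics.

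We denote the geodesic flow on the unit tangent bundle by $\cG_t$.

\subsection{Jacobi field and flag curvature}

The variation field of a family of geodesics is a {\it Jacobi field}, that is,
$$J''+R_{\dot\gamma}J=0.$$
Here the prime is the covariant derivative along $\gamma$, and $R$ is the Riemann curvature. If all geodesics of the family have unit speed, then $g_{\dot\gamma}(\dot\gamma,J)$ is constant.

The flag curvature is identically $1$, written $K\equiv1$, when $R_y$ is the identity on the $g_y$-orthogonal complement of each unit vector $y$. The Jacobi fields orthogonal to $\dot\gamma$ are then
\begin{equation}\label{jacobi}
J(t)=\cos t\,E_1(t)+\sin t\,E_2(t),
\end{equation}
with $E_1$ and $E_2$ parallel and orthogonal to $\dot\gamma$.

\section{Isoparametric function and isoparametric hypersurface}

\subsection{The round sphere}\label{round}

We use the following results of M\"unzner \cite{Mu}; see also \cite[Chapter 3]{CR}. A closed connected isoparametric hypersurface of $(S^n,h)$ with $g$ distinct principal curvatures is a regular level set of a function $f:S^n\to[-1,1]$ which is the restriction of a homogeneous polynomial of degree $g$. We call $f$ a {\it Cartan--M\"unzner function}. Its critical set consists of the two connected {\it focal submanifolds} $M_\pm=f^{-1}(\pm1)$, of codimensions $m_\pm+1\geq2$. We have $f=\cos gr$, where $r$ is the $h$-distance from $M_+$.

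By a {\it normal circle} we mean a curve $c(\theta)=\cos\theta\,e+\sin\theta\,e'$, where $e\in M_+$ and $e'$ is an $h$-unit normal vector of $M_+$ at $e$. Along it,
\begin{equation}\label{circle}
f(c(\theta))=\cos g\theta,\qquad \nabla^hf(c(\theta))=-g\sin(g\theta)\,\dot c(\theta).
\end{equation}

\subsection{Finsler spheres}

Where $df\neq0$, the gradient $\nabla f$ is defined by $g_{\nabla f}(\nabla f,\cdot)=df$. Following \cite{Xu,HCYR}, we call $f$ {\it transnormal} if $F(\nabla f)=F^*(df)$ is a function of $f$. We call it {\it isoparametric} if, in addition, its Laplacian for the Riemannian metric $g_{\nabla f}$ is a function of $f$.

A unit vector $\mathbf n$ is {\it normal} to a submanifold if $g_{\mathbf n}(\mathbf n,\cdot)$ annihilates the tangent space. Let $M$ be a hypersurface with unit normal field $\mathbf n$. The Jacobi fields of the family $\exp_x(t\mathbf n(x))$, $x\in M$, satisfy $J'(0)=-AJ(0)$, where $A$ is the shape operator. It is self-adjoint for $g_{\mathbf n}$, and its eigenvalues are the {\it principal curvatures}.

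Assume $K\equiv1$. Then (\ref{jacobi}) gives, for $\theta\notin\pi\Z$,
\begin{equation}\label{focal}
\ker(A-\cot\theta)=\ker d\bigl(x\mapsto\exp_x(\theta\,\mathbf n(x))\bigr).
\end{equation}
It also shows that a principal curvature $\cot\theta$ of $M$ becomes $\cot(\theta-t)$ on the parallel hypersurface at time $t$. Near a point of $M$, the parameter $t$ is a function with $F^*(dt)=1$, and its Laplacian is minus the trace of the shape operator of its level sets. Hence a hypersurface with constant principal curvatures is locally isoparametric. The converse also holds; see \cite{HYS} and \cite[Section 3]{HCYR}.

Next we make precise the class of hypersurfaces proposed in \cite{Xu}. We include the usual regularity of the focal sets in the definition.

\begin{definition}\label{special}
A smooth function $f:S^n\to[-1,1]$ is a special isoparametric function of $(S^n,F)$ if the following conditions hold:
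\begin{description}
\item{\rm (1)} its critical set is $M_+\cup M_-$, where $M_\pm=f^{-1}(\pm1)$ are nonempty connected submanifolds of codimensions $m_\pm+1\geq2$;
\item{\rm (2)} both $f$ and $-f$ are transnormal;
\item{\rm (3)} $f$ is isoparametric.
\end{description}
Its regular level sets are called special isoparametric hypersurfaces.
\end{definition}

\section{Metrics of constant flag curvature from holomorphic disks}\label{disks}

Let $V:\R^{n+1}\backslash0\to\R^{n+1}$ be a smooth map such that
\begin{equation}\label{homog}
V(\lambda x)=\lambda V(x)\qquad\mbox{for all real }\lambda\neq0.
\end{equation}
Denote by $\|V\|$ its $C^3$-norm on the shell $\{\frac12\leq|x|\leq2\}$. Throughout this section $\|V\|$ is assumed small, depending only on $n$. We will associate to $V$ a metric $F_V$ on $S^n$ with $K\equiv1$. It is essential for Section 5 that only three derivatives of $V$ need to be small.

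\subsection{The disks}

Extend the Euclidean product to a complex bilinear form $z\cdot w$ on $\C^{n+1}$, and put
$$\cN=\{a\in\C^{n+1}\backslash0\mid a\cdot a=0\},\qquad
\cN_1=\{e+ie'\mid e,e'\in\R^{n+1}\mbox{ orthonormal}\}.$$
Then $\cN=\R_{>0}\,\cN_1$, the manifold $\cN_1$ is the round unit tangent bundle, and $T_a\cN=\{b\mid a\cdot b=0\}$.

A {\it loop} is a map $z:\R\to\C^{n+1}$ with $z(t+\pi)=-z(t)$, so its Fourier series has only odd frequencies. We write
$$z\sim a$$
if the part of $z$ with negative frequencies is $\frac12ae^{-it}$. Equivalently, $z(t)=e^{-it}Z(e^{2it})$, where $Z$ is holomorphic in the unit disk and $Z(0)=a/2$.

Let $H^k$ be the Sobolev space of real loops with $k$ derivatives in $L^2$. The Hilbert transform, defined by $\cH e^{ijt}=i\,\mathrm{sgn}(j)e^{ijt}$, is an isometry of each $H^k$. Put $\ell_a(t)=\re(ae^{-it})$. Comparing negative frequencies, we see that for real loops $x$ and $y$,
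\begin{equation}\label{hilbert}
x+iy\sim a\quad\Longleftrightarrow\quad x=\ell_a+\cH y.
\end{equation}

\begin{lemma}\label{constant}
Let $z\sim a$ and $w\sim b$ be loops of class $H^1$, with $a\cdot b=0$. If $z\cdot w$ is real, then it is constant.
\end{lemma}
\begin{proof}
The only possible term of negative frequency in $z\cdot w$ is $\frac14(a\cdot b)e^{-2it}$, which vanishes. A real function without negative frequencies is constant.
\end{proof}

\begin{lemma}\label{loops}
For each $a\in\cN$ there is a unique real $L^2$ loop $x_a$ such that
$$z_a:=x_a+iV(x_a)\sim a.$$
It vanishes nowhere and is smooth in $(a,t)$. For $\lambda>0$ and $s\in\R$,
\begin{equation}\label{equiv}
x_{\lambda a}=\lambda x_a,\qquad x_{e^{-is}a}(t)=x_a(t+s).
\end{equation}
The map $\cN_1\to H^2$, $a\mapsto x_a-\ell_a$, has $C^1$-norm $O(\|V\|)$.
\end{lemma}
\begin{proof}
By (\ref{hilbert}), the equation to be solved is
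\begin{equation}\label{bishop}
x=\ell_a+\cH V(x).
\end{equation}
With $V(0)=0$, the map $V$ has Lipschitz constant less than $1$. So (\ref{bishop}) has a unique solution in $L^2$, and uniqueness gives (\ref{equiv}).

Let $a\in\cN_1$, so that $|\ell_a(t)|=1$. The loops in a small ball of fixed radius about $\ell_a$ in $H^2$ take values in the shell. On this ball, $x\mapsto V(x)$ is a smooth map to $H^2$. Since $H^2$ functions of one variable form a Banach algebra, this map and its differential $\xi\mapsto DV(x)\xi$ have norm $O(\|V\|)$. The contraction principle with parameters shows that $x_a$ lies in the ball, depends smoothly on $a$, and satisfies the stated estimate. Smoothness in $(a,t)$ follows from $x_a(t)=x_{e^{-it}a}(0)$.
\end{proof}

For $b\in T_a\cN$, let $\delta_b$ be the derivative with respect to $a$ in the direction $b$. Put $B(t)=DV(x_a(t))$, a $\pi$-periodic real matrix. Differentiating (\ref{bishop}), we find that $\xi=\delta_bx_a$ satisfies
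\begin{equation}\label{linear}
\xi+iB\xi\sim b.
\end{equation}
It is the only real loop with this property, because $\xi\mapsto\cH(B\xi)$ is a contraction of $L^2$. By (\ref{equiv}), we have $\delta_ax_a=x_a$ and $\delta_{-ia}x_a=\dot x_a$.

\subsection{The metric}

We first attach a momentum to each loop $x_a$.

\begin{lemma}\label{momentum}
There are real loops $p_a$, $a\in\cN_1$, smooth in $(a,t)$, such that
\begin{description}
\item{\rm (1)} $p_a\cdot x_a=0$, $p_a\cdot\dot x_a=1$, and $p_{e^{-is}a}(t)=p_a(t+s)$;
\item{\rm (2)} $p_a\cdot\delta_bx_a$ is independent of $t$ for every $b\in T_a\cN$;
\item{\rm (3)} the map $\cN_1\to H^1$, $a\mapsto p_a-\dot\ell_a$, has $C^1$-norm $O(\|V\|)$.
\end{description}
\end{lemma}
\begin{proof}
The matrix $B$ and its first derivatives in $a$ have $H^1$-norm $O(\|V\|)$. So for $\mu\in\{1,-i\}$, the equation
\begin{equation}\label{dual}
u=\ell_{\mu a}-\cH(B^\top u)
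\end{equation}
has a unique solution $u\in H^1$, which is smooth in $a$. Put
$$w_\mu=u-iB^\top u,\qquad q_\mu=u+(B^\top)^2u.$$
The map $a\mapsto q_\mu-\ell_{\mu a}\in H^1$ has $C^1$-norm $O(\|V\|)$. By (\ref{hilbert}), $w_\mu\sim\mu a$. For every real vector $\xi$,
$$w_\mu\cdot(\xi+iB\xi)=q_\mu\cdot\xi\in\R.$$
Hence (\ref{linear}) and Lemma \ref{constant} show that $q_\mu\cdot\delta_bx_a$ is independent of $t$. This applies in particular to $q_\mu\cdot x_a$ and $q_\mu\cdot\dot x_a$. Define
$$q=q_{-i}-\frac{q_{-i}\cdot x_a}{q_1\cdot x_a}\,q_1,\qquad p_a=\frac{q}{q\cdot\dot x_a}.$$
The coefficients here do not depend on $t$. For $V=0$, both denominators equal $1$ and $p_a=\ell_{-ia}=\dot\ell_a$. This proves (2), (3) and the first two identities in (1). The last identity follows from uniqueness in (\ref{dual}), and it gives smoothness in $(a,t)$.
\end{proof}

Put $\gamma_a=x_a/|x_a|$ for $a\in\cN$, and $\eta_a=|x_a|\,p_a$ for $a\in\cN_1$. We regard $\eta_a$ as a covector field of $S^n$ along $\gamma_a$. Consider the maps
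$$\Phi:\cN_1\to T^*S^n,\quad a\mapsto(\gamma_a(0),\eta_a(0)),\qquad
Y:\cN_1\to TS^n,\quad a\mapsto(\gamma_a(0),\dot\gamma_a(0)).$$
For $V=0$, both are $e+ie'\mapsto(e,e')$. In general they are $C^1$-close to this map, by Lemmas \ref{loops} and \ref{momentum}. So $\Phi$ followed by radial projection to the round unit cotangent bundle is a diffeomorphism. Therefore $\Phi$ is an embedding onto $\{F_V^*=1\}$, for a unique positive smooth function $F_V^*$ on $T^*S^n\backslash0$ which is positively homogeneous of degree one.

Since $p_a\cdot x_a=0$, the pull-back of the Liouville form by $\Phi$ is
$$\alpha_a(b)=\eta_a(0)\cdot\delta_b\gamma_a(0)=p_a(0)\cdot\delta_bx_a(0).$$
By Lemma \ref{momentum}, $\alpha$ is invariant under the flow $a\mapsto e^{-it}a$ and takes the value $1$ on its generator. So this flow is the Reeb flow, and $Y(a)$ is the value of $\partial F_V^*/\partial\eta$ at $\Phi(a)$.

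It follows that the fiberwise Hessian of $F_V^*$, on vertical vectors tangent to $\{F_V^*=1\}$, is the quadratic form
$$b\mapsto\delta_b\eta_a(0)\cdot\delta_b\dot\gamma_a(0)\qquad\mbox{on }\{b\in T_a\cN_1\mid\delta_b\gamma_a(0)=0\}.$$
For $V=0$ this form is $|b|^2$. It involves only first derivatives of $\Phi$ and $Y$, so it is positive definite for small $\|V\|$. Thus $F_V^*$ is dual to a Finsler metric $F_V$, whose unit speed geodesics are exactly the curves $\gamma_a$. The unit tangent bundle of $F_V$ is $Y(\cN_1)$.

\subsection{The flag curvature}

\begin{lemma}\label{curvature}
The metric $F_V$ has $K\equiv1$.
\end{lemma}
\begin{proof}
Let $J$ be a Jacobi field along $\gamma_a$ with $J(0)=0$ and $J'(0)$ orthogonal to $\dot\gamma_a(0)$. It comes from a family of unit speed geodesics, so $J=\delta_b\gamma_a$ for some $b\in T_a\cN$. The vector $\delta_bx_a(0)$ is a multiple of $x_a(0)$. After subtracting a real multiple of $a$ from $b$, which does not change $J$, we have $\delta_bx_a(0)=0$.

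Write $\delta_bz_a=e^{-it}Z(e^{2it})$. The map $Z$ is holomorphic in the disk and smooth up to the boundary, with $Z(0)=b/2$ and $Z(1)=0$. Hence
$$\cot t\;\delta_bz_a=e^{-it}\tilde Z(e^{2it}),\qquad\tilde Z(\omega)=i\,\frac{\omega+1}{\omega-1}\,Z(\omega),$$
where $\tilde Z$ is again holomorphic and smooth up to the boundary, and $\tilde Z(0)=-ib/2$. So the real loop $\cot t\,\delta_bx_a$ solves (\ref{linear}) with $b$ replaced by $-ib\in T_a\cN$. By uniqueness it equals $\delta_{-ib}x_a$. Projecting to the sphere, we see that $\cot t\,J$ is a Jacobi field.

For the field $E=J/\sin t$, which is smooth, both $\sin t\,E$ and $\cos t\,E$ are therefore Jacobi fields:
\begin{eqnarray*}
\sin t\,(E''-E+R_{\dot\gamma}E)+2\cos t\,E'&=&0,\\
\cos t\,(E''-E+R_{\dot\gamma}E)-2\sin t\,E'&=&0.
\end{eqnarray*}
These equations give $E'=0$ and $R_{\dot\gamma}E=E$. The unit vector $\dot\gamma_a(0)$ is arbitrary, and so is the vector $E(0)=J'(0)$ orthogonal to it.
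\end{proof}

We record the outcome of this section.

\begin{proposition}\label{metric}
There is $\varepsilon_n>0$ such that each $V$ satisfying (\ref{homog}) and $\|V\|<\varepsilon_n$ determines a smooth Finsler metric $F_V$ on $S^n$ with $K\equiv1$. Its unit speed geodesics are the curves $x/|x|$, where $x$ is a real loop with $x+iV(x)\sim a$ for some $a\in\cN$. As $\|V\|\to0$, the metric $F_V$ tends to $h$ in $C^1$ on the round unit tangent bundle. Every orthogonal map commuting with $V$ is an isometry of $F_V$.
\end{proposition}

The last assertion holds because the whole construction is $O(n+1)$-equivariant.

\section{Hypersurfaces with prescribed constant principal curvatures}

Let $\kappa_j=\cot\theta_j$, $1\leq j\leq n-1$, be given, with $\theta_j\in(0,\pi)$ and repetitions allowed. We will write down a family of curves which focuses at the times $\theta_j$, and then choose $V$ so that these curves become unit speed geodesics.

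{\bf Step 1: the curves.} Fix an orthonormal basis $e,e',e_1,\ldots,e_{n-1}$ of $\R^{n+1}$, and put $c(t)=\cos t\,e+\sin t\,e'$. For $s\in\R^{n-1}$ near $0$, define
\begin{equation}\label{family}
\xi_s(t)=c(t)+\sum_{j=1}^{n-1}\sin(t-\theta_j)\Bigl(s_je_j-\frac12s_j^2\,\dot c(\theta_j)\Bigr).
\end{equation}
The variable $s_j$ occurs only in the $j$-th summand. Hence
\begin{equation}\label{vanish}
\frac{\partial\xi_s}{\partial s_j}(\theta_j)=0\qquad\mbox{for all }s\mbox{ and }j.
\end{equation}
Moreover $\xi_s=\ell_{a(s)}$, where
$$a(s)=e+ie'+\sum_jie^{i\theta_j}\Bigl(s_je_j-\frac12s_j^2\,\dot c(\theta_j)\Bigr).$$

On $\C^{n+1}$ we use the linear coordinates $z_\pm=z\cdot e\pm i\,z\cdot e'$ and $z'=(z\cdot e_1,\ldots,z\cdot e_{n-1})$, in which $z\cdot z=z_+z_-+z'\cdot z'$. The coordinates of $a(s)$ are
$$a_+=\frac12\sum_je^{2i\theta_j}s_j^2,\qquad a_-=2-\frac12\sum_js_j^2,\qquad a'_j=ie^{i\theta_j}s_j.$$
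The quadratic terms of $a\cdot a$ cancel, and we get
\begin{equation}\label{quartic}
a(s)\cdot a(s)=-\frac14\Bigl(\sum_js_j^2\Bigr)\Bigl(\sum_je^{2i\theta_j}s_j^2\Bigr).
\end{equation}
So $a(s)$ fails to lie in $\cN$ only by an error of order four.

{\bf Step 2: a holomorphic correction.} Allow $s$ to be complex. The map $s\mapsto a'(s)/a_-(s)$ is biholomorphic near $0\in\C^{n-1}$. So there is a holomorphic function $G$ near $0$ such that
$$G\Bigl(\frac{a'(s)}{a_-(s)}\Bigr)=-\frac{a(s)\cdot a(s)}{a_-(s)^2}.$$
By (\ref{quartic}), $G(y)=O(|y|^4)$. On a thin cone $\mathcal C=\{|z'|<\delta|z_-|\}$, define
$$\Psi(z_+,z_-,z')=\bigl(z_++z_-G(z'/z_-),\;z_-,\;z'\bigr).$$
This map is holomorphic and complex homogeneous of degree one. By the choice of $G$, we have $\Psi(a(s))\in\cN$.

Now let $s$ be real and small. For $|\omega|\leq1$, the vector $a(s)+\omega\,\overline{a(s)}$ lies in $\mathcal C$, because at $s=0$ it has $z_-=2$ and $z'=0$. Therefore
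\begin{equation}\label{corrected}
\Psi(\xi_s(t))=\frac12e^{-it}\,\Psi\bigl(a(s)+e^{2it}\,\overline{a(s)}\bigr)\sim\Psi(a(s))\in\cN.
\end{equation}

{\bf Step 3: the global metric.} Choose a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. For small $\rho>0$, define $\iota:\R^{n+1}\backslash0\to\C^{n+1}$ by
$$\iota(\xi)=\xi+\chi\Bigl(\frac{|\xi'|^2}{\rho^2|\xi|^2}\Bigr)\bigl(\Psi(\xi)-\xi\bigr).$$
This makes sense because $|\xi_-|^2=|\xi|^2-|\xi'|^2$ for real $\xi$, so the cut-off is supported in $\mathcal C$. The map $\iota$ has the homogeneity (\ref{homog}).

On the part of the shell where the cut-off is supported, the $k$-th derivatives of $\Psi-\mathrm{id}$ are $O(\rho^{4-k})$ for $k\leq3$, and those of the cut-off are $O(\rho^{-k})$. So $\|\iota-\mathrm{id}\|=O(\rho)$. In particular $\re\iota$ differs from the identity by a map with small Lipschitz constant, and it is a homogeneous diffeomorphism of $\R^{n+1}\backslash0$. Put
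$$V=(\im\iota)\circ(\re\iota)^{-1}.$$
Then $V$ satisfies (\ref{homog}) and $\|V\|=O(\rho)$. Fix $\rho$ so small that Proposition \ref{metric} applies. Let $F$ be the pull-back of $F_V$ by the diffeomorphism of $S^n$ induced by $\re\iota$. It has $K\equiv1$.

For $s$ sufficiently small, the cut-off equals $1$ along the whole loop $\xi_s$. The real loop $x=\re\iota(\xi_s)$ then satisfies $x+iV(x)=\Psi(\xi_s)$. By (\ref{corrected}) and Proposition \ref{metric}, the curves
$$\gamma^s=\xi_s/|\xi_s|$$
are unit speed geodesics of $F$.

{\bf Step 4: the hypersurface.} Put $J_j=\partial\gamma^s/\partial s_j$. At $s=0$ we have $J_j(0)=-\sin\theta_j\,e_j$. So for small $s$, the map $s\mapsto\gamma^s(0)$ parametrizes an embedded hypersurface $M$, with tangent frame $J_1(0),\ldots,J_{n-1}(0)$.

By (\ref{vanish}), $J_j(\theta_j)=0$ for every $s$. The constant $g_{\dot\gamma^s}(\dot\gamma^s,J_j)$ is therefore zero, and $\dot\gamma^s(0)$ is a unit normal field of $M$. Now (\ref{focal}) shows that $J_j(0)$ is a principal vector with principal curvature $\cot\theta_j$, at every point of $M$. We have proved the following theorem.

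\begin{theorem}\label{thm-local}
For any $n\geq2$ and any real numbers $\kappa_1,\ldots,\kappa_{n-1}$, there are a smooth Finsler metric $F$ on $S^n$ with $K\equiv1$ and an embedded hypersurface $M$ with constant principal curvatures $\kappa_1,\ldots,\kappa_{n-1}$. In particular, $M$ is locally isoparametric. The metric $F$ can be chosen arbitrarily $C^1$-close to $h$.
\end{theorem}

\section{Special isoparametric hypersurfaces}

\subsection{The relation between the principal curvatures}

Let $(S^n,F)$ have $K\equiv1$, and let $f$ satisfy conditions (1) and (2) of Definition \ref{special}. Denote by $d_+$ the distance from $M_+$ to $M_-$, and by $d_-$ the distance from $M_-$ to $M_+$. Let $\nu M_\pm$ be the bundles of unit normal vectors of $M_\pm$. They are closed connected manifolds of dimension $n-1$, fibered over $M_\pm$ by spheres of dimension $m_\pm$.

\begin{lemma}\label{exchange}
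We have $\cG_{d_\pm}(\nu M_\pm)=\nu M_\mp$. For $0<t<d_\pm$, the set $\cG_t(\nu M_\pm)$ is a unit normal field along a regular level set of $f$, and all regular level sets occur in this way.
\end{lemma}
\begin{proof}
Write $F^*(-df)=\beta(f)$ on the regular set. Since $-df(v)\leq\beta(f)F(v)$, every curve from $M_+$ to $M_-$ has length at least $L=\int_{-1}^1du/\beta(u)$. In particular $L$ is finite. The function $\tau=\int_f^1du/\beta(u)$ satisfies $F^*(d\tau)=1$ on the regular set, and its level sets are compact. So the integral curves of $\nabla\tau$ are unit speed geodesics of length $L$ which run from $M_+$ to $M_-$. Hence $L=d_+$. As these geodesics minimize the distance between the two submanifolds, they are normal to both.

Fix $t\in(0,d_+)$. The map $x\mapsto\cG_{-t}(\nabla\tau(x))$ is a continuous injection of the closed $(n-1)$-manifold $\tau^{-1}(t)$ into $\nu M_+$. It is onto, by invariance of domain. For the same reason, $x\mapsto\cG_{d_+-t}(\nabla\tau(x))$ maps $\tau^{-1}(t)$ onto $\nu M_-$. This proves the assertions with the upper signs. For the lower signs, replace $f$ by $-f$.
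\end{proof}

Put $d=d_++d_-$. By Lemma \ref{exchange}, the differential of the projection $\cG_t(\nu M_+)\to S^n$ has, at every point, a kernel of dimension
$$m_+\ \mbox{ if }t\in d\,\Z,\qquad m_-\ \mbox{ if }t\in d_++d\,\Z,\qquad 0\ \mbox{ otherwise}.$$
By (\ref{focal}), each regular level set has constant principal curvatures for both of its unit normal fields. So $f$ and $-f$ are isoparametric.

Let $g$ be the number of distinct principal curvatures. By (\ref{jacobi}) and (\ref{focal}), the set of singular times is invariant under translation by $\pi$, together with the multiplicities, and it has $g$ elements in each period. Its consecutive gaps are alternately $d_+$ and $d_-$. If $g$ is even, this gives $gd/2=\pi$. If $g$ is odd, translation by $\pi$ exchanges the two kinds of gaps, so $d_+=d_-=\pi/g$. We arrive at the following proposition.

\begin{proposition}\label{prop-law}
On a Finsler sphere with $K\equiv1$, conditions (1) and (2) of Definition \ref{special} imply condition (3). If the special isoparametric hypersurfaces have $g$ distinct principal curvatures, then
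$$d_++d_-=2\pi/g,$$
and $d_+=d_-$ when $g$ is odd. Consider the level set at distance $t\in(0,d_+)$ from $M_+$, with the normal pointing towards $M_-$. Its principal curvatures are $\cot\theta_1,\ldots,\cot\theta_g$, where $\theta_1=d_+-t$ and the differences $\theta_{i+1}-\theta_i$ are alternately $d_-$ and $d_+$. The multiplicities are alternately $m_-$ and $m_+$. In particular, (\ref{law}) holds.
\end{proposition}

\subsection{Families with unequal focal distances}

Let $f$ be any Cartan--M\"unzner function, with $g\geq2$. Let $\varphi$ be a smooth function on $[-1,1]$, which is required to be odd if $g$ is odd. Since $f(-x)=(-1)^gf(x)$, the vector field
\begin{equation}\label{choice}
V=\varphi(f)\,\nabla^hf
\end{equation}
on $S^n$ satisfies $V(-x)=-V(x)$. We extend it to $\R^{n+1}\backslash0$ by (\ref{homog}), and take $\varphi$ so small in $C^3$ that $F_V$ is defined.

\begin{lemma}\label{planar}
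There is an increasing diffeomorphism $\vartheta$ of $\R$, depending only on $g$ and $\varphi$, with $\vartheta(t+\pi)=\vartheta(t)+\pi$ and with the following property. For every normal circle $c(\theta)=\cos\theta\,e+\sin\theta\,e'$ and for $a=e+ie'$,
$$\gamma_a(t)=c(\vartheta(t)),\qquad\eta_a(t)=\dot c(\vartheta(t))/\dot\vartheta(t).$$
\end{lemma}
\begin{proof}
Let $\Pi$ be the plane of $c$. By (\ref{circle}),
\begin{equation}\label{restriction}
V(\lambda c(\theta))=-\lambda g\,\varphi(\cos g\theta)\sin(g\theta)\,\dot c(\theta).
\end{equation}
So the contraction (\ref{bishop}) preserves loops with values in $\Pi$, and $x_a$ lies in $\Pi$. Written in the basis $e,e'$, the equation for $x_a$ depends only on $g$ and $\varphi$. As $x_a$ is $C^1$-close to $\ell_a=c$, its polar angle $\vartheta$ has the stated properties.

Let $x\in\Pi$ be a unit vector and let $v\perp\Pi$. Then $x\cdot v=0$ and $df(v)=0$, so
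$$DV(x)v=\varphi(f(x))\,\nabla^h_v\nabla^hf.$$
The Hessian of $f$ is symmetric, and by (\ref{circle}) it has $\dot c$ as an eigenvector. Hence $B$ preserves $\Pi^\perp$, and $B^\top$ preserves $\Pi$. The solutions of (\ref{dual}) therefore lie in $\Pi$, and so does $\eta_a$. It is then determined by $\eta_a\cdot\gamma_a=0$ and $\eta_a\cdot\dot\gamma_a=1$.
\end{proof}

Let $\sigma$ be the derivative of $\vartheta^{-1}$. Since $F_V^*(\eta_a)=1$, Lemma \ref{planar} gives
\begin{equation}\label{norm}
F_V^*(\dot c(\theta))=1/\sigma(\theta)
\end{equation}
along every normal circle, where $\dot c$ is viewed as a covector through $h$. If $c$ is a normal circle, so are $\theta\mapsto c(-\theta)$ and $\theta\mapsto c(\theta+2\pi/g)$. Every regular point of $f$ has the form $c(r)$ with $0<r<\pi/g$. Applying (\ref{norm}) to $c$ and to its reverse, we get
\begin{equation}\label{both}
F_V^*(dr)=1/\sigma(r),\qquad F_V^*(-dr)=1/\sigma(-r).
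\end{equation}
As $f=\cos gr$, both $f$ and $-f$ are transnormal for $F_V$. By Proposition \ref{prop-law}, $f$ is a special isoparametric function of $(S^n,F_V)$.

By the proof of Lemma \ref{exchange}, the focal distances are
$$d_+=\int_0^{\pi/g}\sigma(\theta)\,d\theta,\qquad d_-=\int_{-\pi/g}^0\sigma(\theta)\,d\theta.$$
Applying (\ref{norm}) to $\theta\mapsto c(\theta+2\pi/g)$ shows that $\sigma$ has period $2\pi/g$. Its mean value is $1$, so $d_++d_-=2\pi/g$. By Proposition \ref{prop-law}, the number of distinct principal curvatures for $F_V$ is again $g$.

It remains to compute $d_+$. Let $g$ be even, and take for $\varphi$ a small constant $\varepsilon$. For an even integer $k\geq2$ we have
\begin{equation}\label{product}
\cH\bigl(\sin(kt)\,\dot c(t)\bigr)=\cos(kt)\,\dot c(t),
\end{equation}
because multiplying $e^{\pm ikt}$ by $\dot c$ does not change the sign of its frequency. From (\ref{bishop}), (\ref{restriction}) and (\ref{product}),
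$$x_a(t)=c(t)-\varepsilon g\cos(gt)\,\dot c(t)+O(\varepsilon^2)$$
in $H^2$, and hence in $C^1$. So $\vartheta^{-1}(\theta)=\theta+\varepsilon g\cos g\theta+O(\varepsilon^2)$, and
$$d_+=\vartheta^{-1}(\pi/g)-\vartheta^{-1}(0)=\frac{\pi}{g}-2g\varepsilon+O(\varepsilon^2).$$
The solution of (\ref{bishop}) depends continuously on $\varepsilon$. Hence $d_+$ takes every value in a neighborhood of $\pi/g$.

Finally we evaluate the left side of (\ref{cartan}), which equals $\sum_{j\neq i}m_j\cot(\theta_j-\theta_i)$. Take an index $i$ which corresponds to $M_+$. By Proposition \ref{prop-law}, the sum is
\begin{equation}\label{defect}
m_+\sum_{k=1}^{g/2-1}\cot\frac{2\pi k}{g}+m_-\sum_{k=0}^{g/2-1}\cot\Bigl(d_++\frac{2\pi k}{g}\Bigr)=\frac{g\,m_-}{2}\cot\frac{g\,d_+}{2}.
\end{equation}
For $0<d_+<2\pi/g$, it vanishes only when $d_+=\pi/g$. The principal curvatures of $M_+$ are the cotangents of its focal times in $(0,\pi)$; see \cite[Section 3]{HCYR}. So (\ref{defect}) is also the trace of the shape operator of $M_+$, for every unit normal vector. The same holds with the signs $+$ and $-$ exchanged. As in \cite{HCYR}, we call a submanifold {\it minimal} (or anisotropic-minimal) if all these traces vanish.

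These computations prove the following theorem.

\begin{theorem}\label{thm-closed}
Let $f$ be any Cartan--M\"unzner function on $S^n$ with $g=2$, $4$ or $6$. For every real $\delta$ sufficiently close to $0$, there is a smooth Finsler metric $F$ on $S^n$ with $K\equiv1$ such that:
\begin{description}
\item{\rm (1)} $f$ is a special isoparametric function of $(S^n,F)$, and its regular level sets have $g$ distinct principal curvatures with the same multiplicities as for $h$;
\item{\rm (2)} the focal distances are $d_\pm=\pi/g\pm\delta$;
\item{\rm (3)} every isometry of $h$ which preserves $f$ is an isometry of $F$.
\end{description}
If $\delta\neq0$, then Cartan's formula (\ref{cartan}) fails for every $i$, and neither focal submanifold is minimal.
\end{theorem}

To obtain Theorem \ref{main} (2), choose the sign of $f$ so that the normal of $M$ points towards $M_-$. Given angles satisfying (\ref{law}), choose $\delta$ with $d_-=\theta_2-\theta_1$. Since $0<\theta_1^0<\pi/g$, we have $0<\theta_1<d_+$. The level set at distance $d_+-\theta_1$ from $M_+$ then has the required principal curvatures. The necessity of (\ref{law}) is part of Proposition \ref{prop-law}.

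The proof uses no group action, so it covers the inhomogeneous families of OT-FKM type. The examples are also isoparametric in the sense of \cite{HYS}, where the Laplacian is defined by a volume form, if we take the round volume form. Indeed, by Lemma \ref{planar}, $\nabla f$ is $\nabla^hf$ multiplied by a function of $f$, so its round divergence is a function of $f$.

We end with the homogeneous case. By \cite[Section 5]{Xu}, a homogeneous hypersurface in a non-Riemannian Randers sphere of constant flag curvature has $g=1$, $2$ or $4$. This restriction does not extend beyond Randers metrics.

\begin{corollary}
Every closed connected homogeneous hypersurface of $(S^n,h)$ with $g\geq2$, including those with $g=3$ or $6$, is a homogeneous special isoparametric hypersurface with $g$ distinct principal curvatures for a non-Riemannian metric on $S^n$ with $K\equiv1$.
\end{corollary}
\begin{proof}
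Take $\varphi(u)=\varepsilon u$ in (\ref{choice}), which is allowed for either parity of $g$. A connected group of $h$-isometries acting transitively on the hypersurface preserves $f$, and hence $F_V$. Using (\ref{product}) with $k=2g$, we find $\sigma(\theta)=1-\varepsilon g^2\sin2g\theta+O(\varepsilon^2)$. For small $\varepsilon\neq0$, this function takes different values at $\pm\pi/(4g)$. By (\ref{both}), $F_V$ is not reversible, so it is not Riemannian.
\end{proof}

\end{document}
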